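\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref,bbm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\1}{{\mathbbm 1}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eq}{{\mathrm{eq}}}
\newcommand{\per}{{\mathrm{per}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Sharp error bounds for SDEs with polynomially growing derivatives]{Sharp worst-case error bounds for strong approximation of SDEs with smooth coefficients that have polynomially growing derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller-Gronbach and Yaroslavtseva constructed a seven-dimensional stochastic differential equation (SDE) with smooth coefficients and linearly growing derivatives whose solution cannot be approximated in $p$-th mean at a polynomial rate from values of the Brownian motion at fixed times. They asked whether this can also happen for adaptive methods, with an arbitrarily slow rate, with derivatives of sublinear growth, or with finite moments of all orders. We answer all four questions affirmatively, with additive noise in dimension two. More precisely, for every dimension $d\ge2$, all positive growth exponents of the derivatives and every moment order $q\ge p$, we characterize the sequences that occur as lower error bounds. For additive noise and derivatives of growth $\ln|x|(\ln\ln|x|)^\kappa$ we show that a polynomial rate is guaranteed if and only if $\kappa\le1$. Dimension two is minimal: for scalar equations, polynomially growing derivatives and a moment of order $q>p$ always give a polynomial rate.
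\end{abstract}

\maketitle

\section{Introduction}

Let $d,m\in\N$ and $T\in(0,\infty)$, and let $W$ be an $m$-dimensional Brownian motion. We consider autonomous SDEs
\begin{equation}\label{sde0}
dX(t)=\mu(X(t))\,dt+\sigma(X(t))\,dW(t),\quad t\in[0,T],\qquad X(0)=x_0\in\R^d,
\end{equation}
with smooth coefficients $\mu\colon\R^d\to\R^d$ and $\sigma\colon\R^d\to\R^{d\times m}$ and a strong solution $X$, and we put $X^*=\sup_{t\le T}|X(t)|$. We study how well $X(T)$ can be approximated in $p$-th mean, $p\in[1,\infty)$, from $n$ evaluations of $W$.

Polynomial rates are known for Lipschitz coefficients and, under additional conditions such as monotonicity, for many equations whose coefficients have polynomially growing derivatives, see e.g.\ \cite{HMS02,HJK12,HJ20}. Smoothness alone is not enough. For bounded smooth coefficients the Euler scheme may have no polynomial rate \cite{HHJ15}, and all methods based on fixed evaluation sites may converge arbitrarily slowly \cite{JMY16}. The latter result was extended to $d=2$ in \cite{GJS17} and, for $d=4$, to adaptive methods in \cite{Y17}. In these examples the derivatives of the coefficients grow faster than any polynomial.

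The closest earlier work is the paper \cite{MY18} of M\"uller-Gronbach and Yaroslavtseva. They construct an SDE with $d=7$, derivatives of at most linear growth and $\EE[(X^*)^p]<\infty$ for which every method with $n$ fixed sites has an error of at least $c\ln^{-2/p}(n+1)$. The solution has no moment of order larger than $p$. The error rate becomes $1$ if one allows adaptive methods or measures the error in $q$-th mean with $q<p$. Section 6 of \cite{MY18} asks four questions.
\begin{enumerate}
\item[(Q1)] Can the rate be sub-polynomial for all adaptive methods?
\item[(Q2)] Can it be arbitrarily slow?
\item[(Q3)] Can it be sub-polynomial if the derivatives grow like $|x|^\alpha$ with $\alpha<1$?
\item[(Q4)] Can it be sub-polynomial if $X^*$ has a moment of order $q>p$, or all moments?
\end{enumerate}
We know of no earlier answer to these questions. A related problem was studied by Jentzen, Kuckuck, M\"uller-Gronbach and Yaroslavtseva. For additive noise, polynomially growing derivatives and a Lyapunov condition they proved logarithmic continuity in the initial value \cite{JKMY19}, and they showed that H\"older continuity can fail for $d\ge5$ \cite{JKMY20}.

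We answer (Q1)--(Q4) and determine the worst case exactly. Suppose that
\begin{equation}\label{growth}
|D\mu(x)|\le c\,(1+|x|)^\alpha,\qquad |D\sigma(x)|\le c\,(1+|x|)^\beta,\qquad \EE[(X^*)^q]<\infty
\end{equation}
with $\alpha>0$ and $\beta\ge0$, and put $\gamma=\max(\alpha,2\beta)$. Let $d\ge2$ and $p<q<\infty$. Theorem~\ref{t2} shows that a non-increasing sequence $(a_n)$ is a lower error bound for some such SDE and all adaptive methods if and only if
\begin{equation}\label{series}
\sum_{n\ge2}\frac{a_n^p}{n}\,(\ln n)^{\frac{q-p}{\gamma}-1}<\infty .
\end{equation}
In particular, $\ln^{-r}(n+1)$ occurs if and only if $r>(q-p)/(p\gamma)$. For $q=p$ every null sequence occurs. If all moments are finite, exactly those sequences occur that decay faster than all negative powers of $\ln n$. For additive noise, Theorem~\ref{t3} locates the growth of $D\mu$ at which polynomial rates are lost. Theorem~\ref{t4} shows that for $d=1$ and $q>p$ a polynomial rate always holds.

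In our examples the solution reaches distance $10^k$ with a prescribed probability, and there it crosses a region in which nearby solutions separate exponentially fast. Several tools are borrowed. Reflecting a Brownian bridge between evaluation sites goes back to \cite{JMY16} and is used in \cite{Y17,MY18}. Comparing two solutions with coupled noise is the technique of \cite{MY23}. We analyse the two-point motion with a logarithmic Lyapunov function, in the spirit of \cite{BS88}, and average by perturbed test functions as in \cite{PSV77}. The upper bound for $d\ge2$ is a standard localization argument, cf.\ \cite{HMS02,YM08}.

The paper is organized as follows. Section~\ref{sec:sde} contains the construction and the moment bounds. The error bounds are stated in Section~\ref{results} and proved in Sections~\ref{proof1}--\ref{proof3}. Section~\ref{discuss} discusses the cases that remain open.

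\section{A family of SDEs in the plane}\label{sec:sde}

In this section $d=2$ and $m=1$, and $W$ is a Brownian motion on $[0,\infty)$ with respect to a normal filtration $(\mathcal F_t)$. We write $\ee_1,\ee_2$ for the unit vectors, $|\cdot|$ for the Euclidean and the operator norm, and $\osc_I W=\max_IW-\min_IW$. Constants $c,C\in(0,\infty)$ may change from line to line and never depend on $k$ or $n$. An \emph{absolute} constant depends only on the cut-off functions fixed below.

Fix $\eta>1$ and sequences $(\rho_k)_{k\ge0}$ and $(L_k)_{k\ge1}$ with
\begin{equation}\label{data}
\rho_0=1,\qquad 0<\rho_k\le\rho_{k-1}/10,\qquad \ln(1/\rho_k)=O(k^2),\qquad L_k\ge\ln(1/\rho_k).
\end{equation}
Put $R_k=10^k$, $G_k=R_k/\rho_k$ and $w_0=1$, and for $k\ge1$ put
\[
w_k=k\ln^\eta(k+2),\qquad r_k=\ln(\rho_{k-1}/\rho_k).
\]
The construction has three further parameters $N\ge8$ and $\delta,\eps\in(0,1]$, which are chosen in Section~\ref{proof1}. Fix $\vartheta\in C^\infty(\R)$ with $\vartheta=0$ on $(-\infty,0]$, $\vartheta=1$ on $[1,\infty)$ and $\vartheta'>0$ on $(0,1)$, and let $\phi(t)=\vartheta(2-|t|)$. For $k\ge1$ we call $\{R_k\le x_1\le R_{k+1}\}$ the $k$-th strip. On it we use the coordinates
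\[
y=x/R_k,\qquad a=x_1-6R_k,\qquad b=x_2-5R_k .
\]

The drift consists of a main lane and of side lanes. The main lane moves the solution quickly to the right and stretches its second coordinate, so that only a fraction of order $\rho_k$ of the paths gets to the $k$-th strip. A fixed share of these enters the $k$-th side lane. This lane narrows to unit width, crosses a box in which the diffusion coefficient oscillates, and widens again.

\subsection*{The main lane} On the $k$-th strip put
\begin{align*}
G(x_1)&=G_{k-1}\,(G_k/G_{k-1})^{\vartheta(y_1-1)},\qquad v(x_1)=w_{k-1}R_{k-1}\,(10w_k/w_{k-1})^{\vartheta(y_1-1)},\\
\theta(x)&=(1-\vartheta(y_1-3))\,\phi(\tfrac{y_2}{10})+(\vartheta(y_1-3)-\vartheta(y_1-9))\,\phi(y_2)+\vartheta(y_1-9)\,\phi(\tfrac{y_2}{100}).
\end{align*}
Extend these functions to $x_1\le R_1$ so that they are constant in $x_1$ there. They are smooth, and $G$ and $v$ are non-decreasing. Define
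\[
\mu_{(0)}(x)=\theta(x)\,v(x_1)\,\bigl(1,\;x_2G'(x_1)/G(x_1)\bigr).
\]
We have $\theta=1$ if $|y_2|\le1$, and also if $y_1\le3$ and $|y_2|\le10$. We have $\theta=0$ if $4\le y_1\le9$ and $|y_2|\ge2$.

\subsection*{The side lanes} Let $k$ satisfy $R_k\ge N+2$. Fix a non-decreasing $\psi\in C^\infty(\R)$ with $\psi(t)=t$ for $t\le1/2$ and $\psi(t)=1$ for $t\ge1$. Fix $\zeta\in C^\infty(\R,[0,1])$ with compact support in $(2,9)$ and $\zeta=1$ on $[3,8]$. Put
\begin{align*}
\Gamma(a)&=1+\int_0^{-a-2}\vartheta(t)\,dt+\int_0^{a-N-2}\vartheta(t)\,dt,\qquad \Gamma_k(a)=R_k\,\psi(\Gamma(a)/R_k),\\
u_k(a)&=1+(w_k-1)\bigl(\vartheta(-a-1)+\vartheta(a-N-1)\bigr),\\
\mu_{(k)}(x)&=\zeta(y_1)\,\phi(b/\Gamma_k(a))\,u_k(a)\,\bigl(\Gamma_k(a),\;b\,\Gamma_k'(a)\bigr).
\end{align*}
Then $1\le\Gamma_k\le R_k$, $\Gamma_k=1$ on $[-2,N+2]$, and $\Gamma_k=R_k$ if $y_1\le4$ or $y_1\ge8$. The field $\mu_{(k)}$ is supported in the rectangle $\mathcal R_k=\{2\le y_1\le9,\ 3\le y_2\le7\}$. Our drift coefficient is $\mu=\mu_{(0)}+\sum_k\mu_{(k)}$.

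On the side lane $\{2\le y_1\le9,\ |b|\le\Gamma_k(a)\}$ we have
\begin{equation}\label{lane}
\mu(x)=V_k(x_1)\,\bigl(1,\;b\,\Gamma_k'(a)/\Gamma_k(a)\bigr),\qquad V_k=(1-\vartheta(y_1-3))\,w_kR_k+\zeta u_k\Gamma_k .
\end{equation}
In particular $\mu=\ee_1$ for $(a,b)\in[-1,N+1]\times[-1,1]$, and $V_k$ vanishes near $y_1=9$. For $2\le y_1\le8$ we have $V_k\ge u_k\Gamma_k\ge\frac12u_k\min(\Gamma,R_k)$, and $\Gamma(a)\ge\max(1,\dist(a,[0,N])-2)$. Since $u_k=w_k\ge k$ outside $[-2,N+2]$, there is an absolute constant $T_1$ such that
\begin{equation}\label{cross}
\int_{[2R_k,6R_k]\cup[6R_k+N,8R_k]}\frac{dx_1}{V_k(x_1)}\le4+\frac{C\ln R_k}{w_k}\le T_1 .
\end{equation}

\subsection*{The diffusion coefficient} Let $\omega_1=(2,1)$, $\omega_2=(-1,2)$ and
\begin{align*}
g(z)&=-\tfrac12\cos(2\omega_1\cdot z)\,\omega_2-\tfrac14\cos(2\omega_2\cdot z)\,\omega_1,\\
f(z)&=\partial_2g(z)=\sin(2\omega_1\cdot z)\,\omega_2+\sin(2\omega_2\cdot z)\,\omega_1 .
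\end{align*}
Take $\chi\in C^\infty(\R^2,[0,1])$ with compact support in $(0,N)\times(-1,1)$, with $\chi=1$ on $[1,N-1]\times[-\frac34,\frac34]$, and with derivatives bounded independently of $N$. For $k$ as above, the $k$-th \emph{box} is the set $\{(a,b)\in[0,N]\times[-1,1]\}\subset\mathcal R_k$. Put $\ell_k=\delta/\sqrt{L_k}\le1$ and
\[
\Phi(x)=x+\eps\,\ell_k\,\chi(a,b)\,g(x/\ell_k)
\]
on the $k$-th box. Outside the boxes put $\Phi(x)=x$. We take $\eps$ below an absolute constant such that $|D\Phi-I|\le1/2$ and $|\Phi(x)-x|\le1/4$. Then $\Phi$ is a smooth bi-Lipschitz diffeomorphism of $\R^2$ that maps each box onto itself. Define
\[
\sigma=\delta\,(\partial_2\Phi)\circ\Phi^{-1},\qquad \widetilde\mu=(D\Phi)^{-1}\bigl(\mu\circ\Phi-\tfrac{\delta^2}2\,\partial_2^2\Phi\bigr).
\]
Thus $|\sigma|\le2\delta$, and $\sigma=\delta\ee_2$ outside the boxes. For $(a,b)\in[\frac32,N-\frac32]\times[-\frac12,\frac12]$,
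\begin{equation}\label{core}
\sigma(x)=\delta\,\sigma_\per(x/\ell_k),\qquad\text{where}\quad\sigma_\per=\ee_2+\eps\,f\circ(\mathrm{id}+\eps g)^{-1}.
\end{equation}

We study the two equations
\begin{align}
dX(t)&=\mu(X(t))\,dt+\sigma(X(t))\,dW(t),\label{sdeM}\\
d\widetilde X(t)&=\widetilde\mu(\widetilde X(t))\,dt+\delta\ee_2\,dW(t).\label{sdeA}
\end{align}
By It\^o's formula, $\widetilde X$ solves \eqref{sdeA} if and only if $\Phi(\widetilde X)$ solves \eqref{sdeM}.

\begin{lemma}\label{lem:der}
The functions $\mu,\sigma,\widetilde\mu$ are smooth, and their first derivatives are bounded on $\{x_1\le R_1\}$. There is an absolute constant $C_0$ such that, on the $k$-th strip,
\[
|D\mu|\le Cw_kr_k,\qquad|D\sigma|\le C_0\sqrt{L_k},\qquad|D\widetilde\mu|\le C(w_kr_k+L_k).
\]
\end{lemma}

\begin{proof}
Smoothness and the claim for $x_1\le R_1$ are clear. On the support of $\theta$ in the $k$-th strip we have $|x_2|\le200R_k$, $|D\theta|\le C/R_k$, $v+R_k|v'|\le Cw_kR_k$ and $|(\ln G)^{(j)}|\le Cr_kR_k^{-j}$ for $j=1,2$. Hence $|D\mu_{(0)}|\le Cw_kr_k$.

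Next, $|\Gamma_k'|\le C$ and $|\Gamma_k''|\le C/\Gamma_k$. Moreover $u_k\le w_k$ and $|u_k'|\le Cw_k$, and $u_k'$ is supported where $\Gamma_k=1$. Since $|b|\le2\Gamma_k$ on the support of $\mu_{(k)}$, we get $|D\mu_{(k)}|\le Cw_k$.

On the $k$-th box, $\mu\circ\Phi=\ee_1$ and $|D^j\Phi|\le C\ell_k^{1-j}$ for $j=1,2,3$, with an absolute constant $C$. This gives the remaining bounds.
\end{proof}

\begin{lemma}\label{lem:mom}
For every initial value and every $T>0$, the equations \eqref{sdeM} and \eqref{sdeA} have unique strong solutions on $[0,T]$. If $q\in[1,\infty)$ and $\sum_kR_k^q\rho_k<\infty$, then the suprema of both solutions have finite $q$-th moments.
\end{lemma}

\begin{proof}
It suffices to consider the maximal solution $X$ of \eqref{sdeM}. Choose $j_0\ge1$ with $R_{j_0}>X_1(0)$, and for $j\ge j_0$ let $\tau_j$ be the first time at which $X_1=R_j$. The coefficients are bounded on each half-plane $\{x_1\le R_j\}$. Hence explosion by time $T$ forces $\tau_j\le T$ for all $j$. Note that $X_1$ is non-decreasing outside the boxes.

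Suppose that $X$ avoids all rectangles $\mathcal R_j$ during $(s,t)$. Then $X_2/G(X_1)$ has the differential $\delta\,dW/G(X_1)$ on $[s,t]$, and $G(X_1)$ is non-decreasing. Pathwise integration by parts gives
\begin{equation}\label{back}
|X_2(s)|\le\frac{G(X_1(s))}{G(X_1(t))}\,|X_2(t)|+\delta\osc_{[s,t]}W .
\end{equation}
Call a path \emph{regular in strip $j$} if $|X_2|\le R_j$ on $[\tau_j,\tau_{j+1}]$. We claim that
\begin{equation}\label{irreg}
\tau_{j+2}\le T\text{ and not regular in strip }j\quad\Longrightarrow\quad\delta\osc_{[0,\tau_{j+2}]}W\ge R_j/2 .
\end{equation}
Let $t$ be the first time at which $X_1=9R_{j+1}$. Then $|X_2(t)|\le2R_{j+1}$, since otherwise $X_1$ would be constant just before $t$. Pick $s_0\in[\tau_j,\tau_{j+1}]$ with $|X_2(s_0)|>R_j$. Let $s$ be the last time in $[s_0,t]$ at which $X\in\mathcal R_j\cup\mathcal R_{j+1}$, and let $s=s_0$ if there is no such time. If $X_1(s)\le R_{j+1}$, then $|X_2(s)|\ge R_j$, and the first term on the right of \eqref{back} is at most $2R_{j+1}G_j/G_{j+1}\le R_j/5$. Otherwise $X(s)\in\mathcal R_{j+1}$, so $|X_2(s)|\ge3R_{j+1}$, and that term is at most $2R_{j+1}$. In both cases \eqref{irreg} follows.

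Let $j_0\le i\le k-1$. If the path is regular in strips $i,\dots,k-1$ and $\tau_k\le T$, then $X_1(\tau_i+t)=\xi(t)$ up to time $\tau_k$, where $\xi'=v(\xi)$ and $\xi(0)=R_i$. Let $t^*$ be the deterministic time at which $\xi$ reaches $R_k$. On this event,
\[
\Bigl|\frac{X_2(\tau_i)}{G_{i-1}}+\delta\int_0^{t^*}\frac{dW(\tau_i+t)}{G(\xi(t))}\Bigr|=\frac{|X_2(\tau_k)|}{G_{k-1}}\le\rho_{k-1}.
\]
The integral is Gaussian, independent of $\mathcal F_{\tau_i}$, and has variance at least $9/(w_iG_i^2)$. So the event has conditional probability at most $CG_i\sqrt{w_i}\,\rho_{k-1}$ given $\mathcal F_{\tau_i}$.

Now split $\{\tau_{k+1}\le T\}$ according to the largest $j\in[j_0,k-1]$ for which the path is not regular in strip $j$. If there is none, use the last bound with $i=j_0$. If $j\le k-3$, use it with $i=j+2$ together with \eqref{irreg}. If $j\ge k-2$, use \eqref{irreg} alone. By \eqref{data} we obtain, for large $k$,
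\[
\PP(\tau_{k+1}\le T)\le C\rho_{k-1}\Bigl(1+\sum_je^{-cR_j^2}G_{j+2}\sqrt{w_{j+2}}\Bigr)+Ce^{-cR_{k-2}^2}\le C\rho_{k-1}.
\]
This excludes explosion and gives the moment bound for $\sup_{t\le T}X_1^+(t)$. Finally, $X_1\ge\min(X_1(0),0)$. Where $|x_2|>20x_1^+$, the second component of $\mu$ vanishes and $\sigma=\delta\ee_2$. Hence $|X_2|\le|X_2(0)|+20\sup_{t\le T}X_1^+(t)+\delta\osc_{[0,T]}W$.
\end{proof}

\section{Lower and upper error bounds}\label{results}

An \emph{adaptive method} evaluates $W$ successively at sites in $[0,T]$. Each site, and each decision whether to stop, is a measurable function of the values observed so far. After stopping, the method returns a measurable function $\widehat X$ of these values; see \cite[Section 4]{Y17}. Let $\mathcal A_n$ be the class of such methods that use at most $n$ evaluations on average. Put
\begin{align*}
e_p(n)&=\inf_{\widehat X\in\mathcal A_n}\bigl(\EE[|X(T)-\widehat X|^p]\bigr)^{1/p},\\
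e_p^\eq(n)&=\inf_{u\text{ measurable}}\bigl(\EE[|X(T)-u(W(\tfrac Tn),W(\tfrac{2T}n),\dots,W(T))|^p]\bigr)^{1/p}.
\end{align*}
Clearly $e_p(n)\le e_p^\eq(n)$, and $e_p(n)$ is non-increasing in $n$.

All our lower bounds follow from the first theorem.

\begin{theorem}\label{t1}
Let $\eta>1$ and assume \eqref{data}. The parameters $\eps,N,\delta$ and the time horizon $T$ can be chosen such that both \eqref{sdeM} and \eqref{sdeA}, started at $(10,0)$, have the following property. There is $k_0\in\N$, and for every $p\in[1,\infty)$ there is $c>0$, such that for all $n\in\N$,
\[
e_p(n)^p\ge c\sum_{k\ge k_0,\;L_k\ge\ln n}R_k^p\,\rho_k .
\]
\end{theorem}

Now let $d,m\in\N$ and $T>0$ be arbitrary. Let $\mathcal C(\alpha,\beta,q)$ be the class of SDEs \eqref{sde0} with $C^\infty$ coefficients and a strong solution on $[0,T]$ that satisfy \eqref{growth} for some $c$. For $q=\infty$ the moment condition means that $X^*$ has finite moments of all orders. Our main result is the following characterization.

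\begin{theorem}\label{t2}
Let $d\ge2$, $\alpha>0$, $\beta\ge0$, $\gamma=\max(\alpha,2\beta)$, $p\in[1,\infty)$ and $q\in[p,\infty]$. For a non-increasing sequence $(a_n)_{n\in\N}\subset(0,\infty)$ the following are equivalent.
\begin{enumerate}
\item[(i)] Some SDE in $\mathcal C(\alpha,\beta,q)$ satisfies $e_p(n)\ge a_n$ for all $n\in\N$.
\item[(ii)] Some SDE in $\mathcal C(\alpha,\beta,q)$ satisfies $e_p^\eq(n)\ge a_n$ for all $n\in\N$.
\item[(iii)] If $q=p$, then $a_n\to0$. If $p<q<\infty$, then \eqref{series} holds. If $q=\infty$, then $a_n(\ln n)^r\to0$ for every $r>0$.
\end{enumerate}
The SDE in (i) can be chosen with bounded $\sigma$, and with constant $\sigma$ if $\alpha\ge2\beta$. It can also be chosen such that its solution exists and satisfies the moment condition for every initial value.
\end{theorem}

For additive noise, polynomial rates are lost far below polynomial growth.

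\begin{theorem}\label{t3}
Let $d\ge2$ and $\kappa\ge0$. Consider SDEs \eqref{sde0} with constant $\sigma$ and smooth $\mu$ such that, for some $c$,
\[
|D\mu(x)|\le c\,\ln(|x|+16)\,\bigl(\ln\ln(|x|+16)\bigr)^\kappa,\qquad x\in\R^d.
\]
\begin{enumerate}
\item[(i)] If $\kappa\le1$, then every such SDE has a solution, $X^*$ has finite moments of all orders, and $e_p^\eq(n)=O(n^{-r})$ for all $p\ge1$ and $r<1/2$.
\item[(ii)] If $\kappa>1$, then there is such an SDE for which $X^*$ has finite moments of all orders and $n^re_1(n)\to\infty$ for all $r>0$.
\end{enumerate}
\end{theorem}

The restriction $d\ge2$ in Theorems~\ref{t2} and~\ref{t3}(ii) cannot be dropped.

\begin{theorem}\label{t4}
Let $d=1$, $\alpha,\beta\ge0$ and $1\le p<q\le\infty$. There is $r=r(\alpha,\beta,p,q)>0$ such that every SDE in $\mathcal C(\alpha,\beta,q)$ satisfies $e_p^\eq(n)=O(n^{-r})$.
\end{theorem}

All upper bounds are attained by a truncated Euler scheme, and their proofs use only that the coefficients are $C^1$.

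\section{Proof of Theorem \ref{t1}}\label{proof1}

We first show that the periodic coefficient in \eqref{core} separates nearby solutions exponentially fast and afterwards diffusively.

\begin{lemma}\label{lem:two}
For every sufficiently small $\eps>0$ there is $c_0\in(0,1)$ with the following property. Let $\mathbf v\in\R^2$ with $|\mathbf v|\le\eps$, and let $Y,Y'$ solve
\[
dY=\mathbf v\,dt+\sigma_\per(Y)\,dW
\]
with deterministic initial values. Put $Z=Y-Y'$ and assume $0<|Z(0)|\le1/2$. Then
\[
\PP\bigl(|Z_2(t)|\ge c_0\sqrt t\,\bigr)\ge c_0\qquad\text{for all }t\ge c_0^{-1}\ln(1/|Z(0)|).
\]
\end{lemma}

\begin{proof}
In this proof $C$ and the $O$-constants are absolute. For $z\in\R^2$ put $S_i=\sin(\omega_i\cdot z)$ and $S=(S_1,S_2)$. The zeros of $S$ form a lattice $\Lambda$, and $|S|$ is comparable to $\dist(z,\Lambda)$. We have $\sigma_\per=\ee_2+\eps f+\eps^2f_\eps$, where $f_\eps$ is $\Lambda$-periodic, and is bounded and Lipschitz uniformly in $\eps$. With $S=S(Z)$ and $\varphi_i=\omega_i\cdot(Y+Y')$ we therefore have $dZ=\Delta\,dW$, where
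\begin{equation}\label{Delta}
\Delta=2\eps\,\bigl(S_1\cos\varphi_1\;\omega_2+S_2\cos\varphi_2\;\omega_1\bigr)+O(\eps^2|S|).
\end{equation}

Let $F(S)=S_1^4+S_1^2S_2^2+S_2^4$. For a constant $K>0$ and $z\notin\Lambda$ put
\[
H(z)=\ln F(S)+Kz_2^2,\qquad A_{ij}(z)=S_iS_j\,D^2H(z)[\omega_{3-i},\omega_{3-j}].
\]
With $\Sigma=S_1^4+S_2^4$ and $\Pi=S_1^2S_2^2\le\Sigma/2$, a direct calculation gives
\[
\bigl(S_2^2\partial_{S_1}^2+S_1^2\partial_{S_2}^2\bigr)\ln F=\frac{2\Sigma^2+6\Sigma\Pi-8\Pi^2}{(\Sigma+\Pi)^2}\ge1 .
\]
The vectors $\omega_1,\omega_2$ are orthogonal and $|\omega_i|^2=5$. Hence the second derivative in direction $\omega_i$ acts on functions of $S$ as $25((1-S_i^2)\partial_{S_i}^2-S_i\partial_{S_i})$. By the homogeneity of $F$,
\[
A_{11}+A_{22}\ge25-C|S|^2+2K(4S_1^2+S_2^2).
\]
We fix an absolute $K$ such that $A_{11}+A_{22}\ge25$. Homogeneity also gives $|D^l\ln F(S(z))|\le C|S|^{-l}$ for $1\le l\le4$, and $|D^lA_{ij}|\le C|S|^{-l}$ for $l=0,1,2$.

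Since $|\Delta|\le C\eps|S|$, the process $\ln F(S(Z))$ has bounded drift and diffusion coefficients, so $Z$ never hits $\Lambda$. By \eqref{Delta}, the drift of $H(Z)$ equals
\begin{multline*}
\eps^2\bigl(A_{11}+A_{22}+A_{11}\cos2\varphi_1+A_{22}\cos2\varphi_2\\
+2A_{12}\cos(\varphi_1+\varphi_2)+2A_{12}\cos(\varphi_1-\varphi_2)\bigr)+O(\eps^3).
\end{multline*}
Each of the four phases has the form $\varphi=\omega\cdot(Y+Y')$ with $\omega\cdot\ee_2\in\{2,4,3,-1\}$. Thus $d\varphi=O(\eps)\,dt+(2\,\omega\cdot\ee_2+O(\eps))\,dW$. The process $A_{ij}(Z)$ is bounded and has drift $O(\eps^2)$ and diffusion coefficient $O(\eps)$. So the bounded process $A_{ij}(Z)\cos\varphi$ has drift $-2(\omega\cdot\ee_2)^2A_{ij}(Z)\cos\varphi+O(\eps)$, and therefore
\[
\Bigl|\EE\int_0^tA_{ij}(Z(s))\cos\varphi(s)\,ds\Bigr|\le C(1+\eps t).
\]
For small $\eps$ it follows that $\EE[H(Z(t))]\ge H(Z(0))+\eps^2t-C$. Since $F\le3$ and $H(Z(0))\ge4\ln|Z(0)|-C$, we obtain
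\[
K\,\EE[Z_2(t)^2]\ge\eps^2t-C-4\ln(1/|Z(0)|).
\]
On the other hand, $\EE[Z_2(t)^4]\le C(1+t^2)$ because $\Delta$ is bounded. The Paley--Zygmund inequality completes the proof.
\end{proof}

We turn to Theorem~\ref{t1}. Since $\Phi$ is bi-Lipschitz and $\Phi(\widehat X)\in\mathcal A_n$ for $\widehat X\in\mathcal A_n$, it suffices to treat \eqref{sdeM}. Fix $\eps$ and $c_0$ as in Lemma~\ref{lem:two}, and put $C_1=C_0^2+4$.

Let $\xi'=v(\xi)$ with $\xi(0)=R_1$, and let $s_k$ be the time at which $\xi$ reaches $2R_k$. Then $s_k\le T_0:=90\sum_{j\ge0}1/w_j<\infty$. Put $T_2=T_0+2T_1+3$, which does not depend on $N$ or $\delta$. Choose first $N$, then $T$, then $\delta$, such that
\begin{equation}\label{const}
N-4\ge\max\Bigl(\frac{3C_1}{c_0},\frac{512\,T_2}{c_0^3}\Bigr),\qquad T=T_2+N-2,\qquad512\,\delta^2T\le\frac{c_0}8 .
\end{equation}
Step 1 imposes one more smallness condition on $\delta$.

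Let $\widehat X\in\mathcal A_n$, and let $k$ satisfy $L:=L_k\ge\ln n$. We assume that $k$ is large. The required size will not depend on $n$ or $\widehat X$.

\subsection*{Step 1: reaching the $k$-th side lane} Put
\[
U=\delta\int_0^{s_k}\frac{dW(t)}{G(\xi(t))},\qquad E(W)=\bigl\{|U-5\rho_k|\le\rho_k/4,\ \ \delta\osc_{[0,s_k]}W\le4\bigr\}.
\]
The process $\overline X(t)=\bigl(\xi(t),\,\delta G(\xi(t))\int_0^tG(\xi)^{-1}dW\bigr)$ solves the equation with drift $v(x_1)(1,x_2G'/G)$ and noise $\delta\ee_2\,dW$. As in \eqref{back}, on $E(W)$ we have $|\overline X_2(t)|\le6\rho_kG(\xi(t))+4$ for $t\le s_k$. This is at most $R_j$ while $\xi$ is in a strip $j<k$, and at most $10R_k$ afterwards. So $\overline X$ stays in the set where its coefficients agree with those of \eqref{sdeM}. Hence
\begin{equation}\label{arrive}
X(s_k)=(2R_k,\,G_kU)\qquad\text{a.s.\ on }E(W).
\end{equation}

The variance of $U$ lies in $[c\delta^2,C\delta^2]$, where $c$ and $C$ do not depend on $\delta$. On $[0,s_k]$ write $W=W^\perp+hU$ with $h(t)=\EE[W(t)U]/\EE[U^2]$. Then $W^\perp$ is independent of $U$, and $|h|\le C/\delta$, so that $\EE[\delta\osc W^\perp]\le C\delta$. We take $\delta$ so small that $\PP(\delta\osc W^\perp\le1)\ge1/2$. Since $\delta\osc(hU)\le C|U|$, for large $k$ we get
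\begin{equation}\label{window}
\PP\bigl(|U-5\rho_k|\le\rho_k/8,\ \ \delta\osc_{[0,s_k]}W\le2\bigr)\ge c\rho_k .
\end{equation}
From now on constants may depend on $\delta$.

\subsection*{Step 2: a perturbation that the method rarely sees} Fix a compact interval $J\subset(0,s_1)$ of positive length. On $J$ we have $c\le-(1/G(\xi))'\le C$. Divide $J$ into $M=\lceil e^{C_1L}\rceil$ intervals of equal length. For one of them, say $I$, the probability that $\widehat X$ uses a site in the interior of $I$ is at most $n/M$.

Let $B$ be the difference of $W$ and its linear interpolation on $I$, extended by zero. Then $W'=W-2B$ is a Brownian motion that agrees with $W$ outside the interior of $I$. Let $X',\widehat X',U'$ be obtained from $W'$ as $X,\widehat X,U$ are obtained from $W$. Then $(X',\widehat X')$ has the same law as $(X,\widehat X)$, and by \eqref{data},
\begin{equation}\label{blind}
\PP(\widehat X\ne\widehat X')\le n/M\le e^{-3L}\le\rho_k^3 .
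\end{equation}

The variable $U-U'=-2\delta\int_I(1/G(\xi))'B\,dt$ is centered Gaussian. The covariance function of $B$ is non-negative, and its integral over $I^2$ is $|I|^3/12$. So the variance of $U-U'$ lies in $[cM^{-3},CM^{-3}]$. Hence, outside an event of probability at most $CM^{-1/2}\le C\rho_k^2$, we have $M^{-2}\le|U-U'|\le M^{-1}$ and $\sup|B|\le1/2$. By \eqref{window}, the event
\[
E_k=E(W)\cap E(W')\cap\{M^{-2}\le|U-U'|\le M^{-1}\}\in\mathcal F_{s_k}
\]
satisfies $\PP(E_k)\ge c\rho_k$ for large $k$.

In Steps 3--5 we work on $E_k$, and probabilities are conditional on $\mathcal F_{s_k}$. After time $s_k$ both $X$ and $X'$ solve \eqref{sdeM} with the noise $W$.

\subsection*{Step 3: staying in the side lane} Let $a(t),b(t)$ be the local coordinates of $X(t)$, and put $\lambda=b/\Gamma_k(a)$. Define $a',b',\lambda'$ in the same way from $X'$. By \eqref{arrive}, $\lambda(s_k)=U/\rho_k-5$ and $\lambda'(s_k)=U'/\rho_k-5$, and both lie in $[-\frac14,\frac14]$. Let $\tau$ be the first time after $s_k$ at which $|\lambda|$ or $|\lambda'|$ equals $1$. Recall that $\Gamma_k$ is locally constant where $\sigma_1\ne0$. By \eqref{lane} and It\^o's formula, on $[s_k,\tau]$,
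\begin{equation}\label{label}
dX_1=V_k(X_1)\,dt+\sigma_1(X)\,dW,\qquad d\lambda=\frac{\sigma_2(X)}{\Gamma_k(a)}\,dW,
\end{equation}
and likewise for $X'$.

Let $\Omega_0$ be the event that these four stochastic integrals, started at $s_k$ and stopped at $\tau$, stay in $[-\frac14,\frac14]$ up to time $T$. By Doob's inequality and \eqref{const},
\[
\PP(\Omega_0^c)\le256\,\delta^2T\le c_0/16 .
\]
On $\Omega_0$ we have $|\lambda|,|\lambda'|\le1/2$ on $[s_k,T]$, and so $\tau>T$.

Put $t_k=s_k+\int_{2R_k}^{6R_k}dx_1/V_k(x_1)\le T_0+T_1$ and $Z=X-X'$. On $\Omega_0$, up to time $t_k$ the first components of $X$ and $X'$ are deterministic and equal, and $\lambda-\lambda'$ is constant. Therefore, on $\Omega_0$,
\begin{equation}\label{neck}
\begin{gathered}
Z(t_k)=\bigl(0,(U-U')/\rho_k\bigr),\\
|a(t_k+t)-t|\le\tfrac14,\quad|a'(t_k+t)-t|\le\tfrac14\qquad\text{for }0\le t\le N+\tfrac12 .
\end{gathered}
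\end{equation}
At time $t_k+N+\frac12$ both solutions have passed the box. By \eqref{cross} and the choice of $T$,
\begin{equation}\label{end}
X_1(T),\,X_1'(T)\in[8R_k,9R_k],\qquad Z_2(T)=R_k\,(\lambda(T)-\lambda'(T))\qquad\text{on }\Omega_0 .
\end{equation}

\subsection*{Step 4: separation in the box} As long as both solutions have local coordinates in $[-1,N+1]\times[-1,1]$, we have $dZ=(\sigma(X)-\sigma(X'))\,dW$, and the integrand is bounded by $C_0\sqrt L\,|Z|$. During this time $\ln|Z|$ has a drift bounded by $C_0^2L/2$ and a diffusion coefficient bounded by $C_0\sqrt L$. Apply Chebyshev's inequality to the stopped martingale part. Outside $\Omega_0^c$ and an event of probability at most $2C_0^2/L$, we get
\[
\bigl|\ln|Z(t_k+2)|-\ln|Z(t_k)|\bigr|\le(C_0^2+1)L=(C_1-3)L .
\]
By \eqref{neck} and the definition of $E_k$, $\frac14e^{-2C_1L}\le|Z(t_k)|\le e^{-(C_1-1)L}$. Also $1\le1/\ell_k\le e^L$ for large $k$. Hence, with probability at least $1-c_0/8$ for large $k$,
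\begin{equation}\label{entry}
e^{-3C_1L}\le|Z(t_k+2)|/\ell_k\le1/2 .
\end{equation}

Let $Y,Y'$ solve the equation of Lemma~\ref{lem:two} with $\mathbf v=\ee_1/(\delta\sqrt L)$, with the Brownian motion $\sqrt L\,(W(t_k+2+t/L)-W(t_k+2))$, and with initial values $X(t_k+2)/\ell_k$ and $X'(t_k+2)/\ell_k$. For large $k$ we have $|\mathbf v|\le\eps$. By \eqref{core}, \eqref{neck} and pathwise uniqueness, on $\Omega_0$,
\[
X(t_k+2+t/L)=\ell_kY(t),\qquad X'(t_k+2+t/L)=\ell_kY'(t),\qquad0\le t\le(N-4)L .
\]
By \eqref{const}, on the event \eqref{entry} we may apply Lemma~\ref{lem:two} conditionally on $\mathcal F_{t_k+2}$, with $t=(N-4)L$. Since $\ell_k\sqrt L=\delta$, with probability at least $c_0(1-c_0/8)-c_0/16\ge3c_0/4$ the event $\Omega_0$ occurs and
\begin{equation}\label{sep}
|(\lambda-\lambda')(t_k+N-2)|=|Z_2(t_k+N-2)|\ge2c_1,\qquad c_1:=\tfrac12c_0\,\delta\sqrt{N-4}.
\end{equation}

\subsection*{Step 5: amplification} The interval $[t_k+N-2,T]$ has length at most $T_2$. By \eqref{label}, the increment of $\lambda-\lambda'$ over this interval, stopped at $\tau$, has second moment at most $16\delta^2T_2$. By \eqref{const}, its absolute value exceeds $c_1$ with probability at most $c_0/8$. Together with \eqref{end} and \eqref{sep} this shows that, with probability at least $c_0/2$,
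\begin{equation}\label{final}
X_1(T),\,X_1'(T)\in[8R_k,9R_k]\qquad\text{and}\qquad|X(T)-X'(T)|\ge c_1R_k .
\end{equation}

\subsection*{Step 6: conclusion} By Steps 2 and 5, the event \eqref{final} has unconditional probability at least $c\rho_k$. Put
\[
D_k=\bigl\{X_1(T)\in[8R_k,9R_k],\ \ |X(T)-\widehat X|\ge c_1R_k/2\bigr\},
\]
and define $D_k'$ in the same way from $X'$ and $\widehat X'$. If \eqref{final} holds and $\widehat X=\widehat X'$, then $D_k$ or $D_k'$ occurs. These two events have the same probability, so \eqref{blind} gives $2\PP(D_k)\ge c\rho_k-\rho_k^3$.

Thus $\PP(D_k)\ge c\rho_k$ for all $k\ge k_0$ with $L_k\ge\ln n$, where $k_0$ and $c$ do not depend on $n$ or $\widehat X$. The events $D_k$ are pairwise disjoint, and Theorem~\ref{t1} follows.\qed

\section{Proof of Theorems \ref{t2} and \ref{t3}}\label{proof2}

For $R\ge\max(1,|x_0|)$ let $P_R$ be the projection onto the closed ball of radius $R$. Let $X^R$ solve \eqref{sde0} with the coefficients $\mu\circ P_R$ and $\sigma\circ P_R$, and let $Y$ be the time-continuous Euler scheme for $X^R$ with step size $T/n$. We approximate $X(T)$ by $P_RY(T)$. Since $X=X^R$ on $\{X^*\le R\}$,
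\begin{equation}\label{trunc}
e_p^\eq(n)^p\le\EE\bigl[|P_RX^R(T)-P_RY(T)|^p\bigr]+2^p\,\EE\bigl[(X^*)^p\,\1_{\{X^*>R\}}\bigr].
\end{equation}

\begin{lemma}\label{lem:up}
Put $K(R)=1+\sup_{|x|\le R}(|D\mu(x)|+|D\sigma(x)|^2)$. There is $C$, not depending on $n$ or $R$, such that
\[
e_p^\eq(n)^p\le CR^p\,e^{CK(R)}\,n^{-p/2}+2^p\,\EE\bigl[(X^*)^p\,\1_{\{X^*>R\}}\bigr].
\]
\end{lemma}

\begin{proof}
Let $K=K(R)$ and $r=\max(p,2)$. The truncated drift and diffusion coefficients have Lipschitz constants $CK$ and $C\sqrt K$, respectively, and both are bounded by $CRK$. So the $L^r$-norm of an increment of $Y$ within one step is at most $CRKn^{-1/2}$. It\^o's formula and Young's inequality give
\[
\EE[|X^R(t)-Y(t)|^r]\le CK\int_0^t\bigl(\EE[|X^R(s)-Y(s)|^r]+(RK)^rn^{-r/2}\bigr)\,ds .
\]
Now apply Gronwall's lemma and \eqref{trunc}.
\end{proof}

The examples of Theorem~\ref{t1} transfer to all $d\ge2$, $m\ge1$ and $T>0$. A linear change of time adjusts $T$ and multiplies the coefficients by constants. For larger $d$ and $m$ we fill up the coefficients with zeros. The proof of Theorem~\ref{t1} is unchanged, since Step 2 modifies only the first component of $W$.

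\begin{proof}[Proof of Theorem~\ref{t2}]
Clearly (i) implies (ii). Assume (ii). We have $K(R)\le CR^\gamma$. Lemma~\ref{lem:up} with $R=(c\ln n)^{1/\gamma}$ and small $c>0$ gives, for large $n$,
\[
a_n^p\le Cn^{-p/4}+2^p\,\EE\bigl[(X^*)^p\,\1_{\{(X^*)^\gamma>c\ln n\}}\bigr].
\]
For $q=p$ we obtain (iii) by dominated convergence, and for $q=\infty$ by Markov's inequality. For $p<q<\infty$ we obtain \eqref{series} from Fubini's theorem and the bound
\[
\sum_{n\ge2,\;c\ln n<x^\gamma}\frac{(\ln n)^{\frac{q-p}\gamma-1}}n\le C(1+x^{q-p}),\qquad x\ge0.
\]

Assume (iii). Put $n_k=\lfloor\exp(R_k^\gamma)\rfloor$ for $k\ge0$ and $b_k=a_{n_{k-1}}^p$ for $k\ge1$. We claim that there is a non-increasing sequence $d_k\ge0$ with
\begin{equation}\label{dk}
\sum_{j\ge k}d_j\ge b_k\quad\text{for all }k,\qquad\sum_kd_kR_k^{r-p}<\infty\quad\text{for all finite }r\le q .
\end{equation}
If $q=\infty$, take $d_k=b_k$. If $p<q<\infty$, the same choice works, because for large $k$ the terms of \eqref{series} with $n_{k-2}<n\le n_{k-1}$ add up to at least $cb_kR_k^{q-p}$. If $q=p$, take $d_k=\sum_{j>k/2}(b_j-b_{j+1})/j$. Then $\sum_kd_k\le2b_1$, and
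\[
\sum_{j\ge k}d_j\ge\sum_{j\ge k}(b_j-b_{j+1})\frac{2j-k}j\ge b_k .
\]

Let $\eta=2$ and $\rho_0=1$, and for $k\ge1$ put
\[
\rho_k=c\,\bigl(d_kR_k^{-p}+10^{-k^2}\bigr),\qquad L_k=R_k^\gamma+\ln(1/\rho_k),
\]
where $c$ is so small that $\rho_1\le1/10$. Then \eqref{data} holds, $w_kr_k=O(k^4)$ and $L_k=O(R_k^\gamma)$. We use \eqref{sdeA} if $\alpha\ge2\beta$, and \eqref{sdeM} otherwise. On the $k$-th strip we have $|x|\ge R_k$. So by Lemmas~\ref{lem:der} and~\ref{lem:mom} and by \eqref{dk}, the equation belongs to $\mathcal C(\alpha,\beta,q)$ for every initial value.

If $k\ge k_0$ and $n_{k-1}<n\le n_k$, then $L_j\ge\ln n$ for all $j\ge k$. Theorem~\ref{t1} gives
\[
e_p(n)^p\ge c\sum_{j\ge k}d_j\ge c\,b_k\ge c\,a_n^p .
\]
Since $e_p$ is non-increasing, this bound holds for all $n$ with a smaller $c$. Multiplying the solution by a large constant preserves the class and yields (i).
\end{proof}

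\begin{proof}[Proof of Theorem~\ref{t3}]
(i) Put $w=\sup_{t\le T}|\sigma W(t)|$ and $\varrho(t)=|X(t)-\sigma W(t)|+w+16$. Then $\varrho\ge|X|+16$, and $\varrho'\le C\varrho\ln\varrho\,\ln\ln\varrho$ almost everywhere. Hence $\ln\ln\varrho(t)\le A\ln\ln\varrho(0)$ with $A=e^{CT}$. So there is no explosion, and
\[
X^*\le\exp\bigl(\ln^A(|x_0|+w+16)\bigr).
\]
Since $w$ has Gaussian tails, $X^*$ has finite moments of all orders.

Take $R=\exp(\sqrt{\ln n})$. Then $R=n^{o(1)}$ and $K(R)=o(\ln n)$. If $X^*>R$, then $|x_0|+w+16>\exp((\ln n)^{1/(2A)})$. The probability of this event decays faster than every power of $n$. Lemma~\ref{lem:up} and the Cauchy--Schwarz inequality give $e_p^\eq(n)\le n^{-1/2+o(1)}$.

(ii) Use \eqref{sdeA} with
\[
\eta=\tfrac{1+\kappa}2,\qquad r_k=\ln10+\ln^{\eta-1}(k+2),\qquad L_k=k\ln^\kappa(k+2)+\ln(1/\rho_k).
\]
Then \eqref{data} holds and $w_kr_k+L_k=O(k\ln^\kappa(k+2))$, so Lemma~\ref{lem:der} gives the growth condition. Since $r_k\to\infty$, Lemma~\ref{lem:mom} gives all moments. For large $n$ choose $k$ with $L_{k-1}<\ln n\le L_k$. We have $\ln(1/\rho_k)=o(L_{k-1})$, so Theorem~\ref{t1} yields $e_1(n)\ge c\rho_k=n^{-o(1)}$.
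\end{proof}

\section{Proof of Theorem \ref{t4}}\label{proof3}

In dimension one, the exponential dependence on the Lipschitz constant in Lemma~\ref{lem:up} can be replaced by a polynomial one. In the next two lemmas $d=1$ and $K\ge1$, and $\mu$ and $\sigma$ are bounded by $K$ and Lipschitz with constant $K$. We write $X^x$ for the solution started at $x$ and put $\varrho=|\mu|+|\sigma|$. The constants $C$ depend only on $T$ and $m$.

\begin{lemma}\label{lem:stab}
For all $t\le T$ and $x,y\in\R$ with $\varrho(x)>0$,
\[
\EE[|X^x(t)-X^y(t)|]\le2|x-y|+CK\bigl(K^2|x-y|/\varrho(x)\bigr)^{1/7}.
\]
\end{lemma}

\begin{proof}
Let $r=|x-y|>0$ and $\eps=(K^2r/\varrho(x))^{1/7}$. Put $u(t,z)=\EE\int_0^t\mu(X^z(s))\,ds$. Then $|u|\le KT$, and $u$ is Lipschitz in $t$ with constant $K$. Solutions that meet coincide afterwards, so solutions preserve the order of their initial values. Hence
\[
\EE[|X^x(t)-X^y(t)|]\le\EE[X^{x+r}(t)-X^{x-r}(t)]=2r+u(t,x+r)-u(t,x-r).
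\]
We may therefore assume $\eps\le1/4$ and, by symmetry, $\mu(x)\ge0$. Put $s=\eps^5K^{-2}$ and $\lambda=\mu(x)s+|\sigma(x)|\sqrt s$. Then $r=\eps^2s\varrho(x)\le\eps^2\lambda$. Write
\[
X^{x-r}(t)=x-r+\mu(x)t+\sigma(x)W(t)+E(t).
\]
Since $K^2s\le1$, Doob's inequality and Gronwall's lemma give $\EE[\sup_{t\le s}|X^{x-r}(t)-x|^2]\le C\lambda^2$, and then $\EE[\sup_{t\le s}|E(t)|^2]\le CK^2s\lambda^2$. So $\PP(\sup_{t\le s}|E(t)|\ge\eps^2\lambda)\le C\eps$.

Let $S=\sup_{t\le s}(\mu(x)t+\sigma(x)W(t))$. If $|\sigma(x)|\sqrt s\ge\eps\lambda$, the reflection principle gives $\PP(S\le3\eps^2\lambda)\le3\eps$. Otherwise $\mu(x)s\ge3\lambda/4$, and
\[
\PP(S\le3\eps^2\lambda)\le\PP(\sigma(x)W(s)\le-\lambda/2)\le4\eps^2.
\]
Thus the first time $\tau$ at which $X^{x-r}$ hits $x+r$ satisfies $\PP(\tau>s)\le C\eps$. For $t\ge s$ the strong Markov property at $\tau\wedge s$ yields
\[
|u(t,x+r)-u(t,x-r)|\le2Ks+2KT\,\PP(\tau>s)\le CK\eps .
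\]
For $t<s$ the left side is at most $2Ks\le2K\eps$.
\end{proof}

\begin{lemma}\label{lem:euler}
The Euler scheme $Y$ with step size $T/n$ satisfies
\[
\EE[|X(T)-Y(T)|]\le CK^5n^{-1/28}.
\]
\end{lemma}

\begin{proof}
Put $h=n^{-1/28}$. The error is always at most $CK$, so we may assume $K^2h\le1$. Group the Euler steps into at most $2/h$ consecutive blocks of length at most $2Th$. Consider one block, and condition on the value $z$ of $Y$ at its beginning. Let $U$ and $V$ be the values at its end of the exact solution and of the Euler scheme, both started from $z$. If $\varrho(z)=0$, then $U=V$. Suppose that $\varrho(z)>0$.

Since $\varrho(x)\le\varrho(z)+2K|x-z|$ and $K^2h\le1$, the Burkholder--Davis--Gundy inequality and Gronwall's lemma show that both processes stay within $L^4$-distance $C\varrho(z)\sqrt h$ of $z$ on the block. Along them, the coefficients therefore have $L^4$-norm at most $C\varrho(z)$. The usual error estimate for the Euler scheme now gives
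\[
\EE[|U-V|]\le C\varrho(z)\,n^{-1/2}.
\]
Moreover, by Markov's inequality,
\[
\PP\bigl(\varrho(U)<\varrho(z)/2\bigr)\le\PP\bigl(|U-z|>\varrho(z)/(4K)\bigr)\le CK^4h^2 .
\]

Continue from $U$ and from $V$ with exact solutions up to time $T$. If $\varrho(U)\ge\varrho(z)/2$, we bound their mean distance by Lemma~\ref{lem:stab}. Otherwise we bound it by $|U-V|+2KT$, which holds by order preservation. By Jensen's inequality, the mean distance at time $T$ is at most
\[
CKn^{-1/2}+CK(K^2n^{-1/2})^{1/7}+CK^5h^2\le CK^5h^2 .
\]
The difference $X(T)-Y(T)$ is the telescoping sum of these differences over all blocks, and the lemma follows.
\end{proof}

To prove Theorem~\ref{t4} we may assume $q<\infty$. The coefficients $\mu\circ P_R$ and $\sigma\circ P_R$ satisfy the hypotheses of Lemma~\ref{lem:euler} with $K=CR^{1+\max(\alpha,\beta)}$. Since $|P_RX^R(T)-P_RY(T)|\le2R$, inequality \eqref{trunc} gives
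\[
e_p^\eq(n)^p\le CR^{p+4+5\max(\alpha,\beta)}\,n^{-1/28}+CR^{p-q}.
\]
Choosing for $R$ a sufficiently small power of $n$ completes the proof.\qed

\section{Discussion}\label{discuss}

Theorem~\ref{t2} answers the four questions of \cite{MY18}. The case $q=p$ answers (Q1) and (Q2). The case $q=\infty$ answers (Q1), (Q3) and (Q4) with a single planar equation with additive noise. The theorem also shows that (Q2) and (Q4) exclude each other, since any moment of order $q>p$ forces at least a logarithmic rate. For the class of \cite{MY18}, where $\alpha=\beta=1$, the critical power of $\ln n$ is $(q-p)/(2p)$. Adaptive methods can be far better than non-adaptive ones for a particular equation, as \cite{MY18} shows, but they are no better in the worst case over $\mathcal C(\alpha,\beta,q)$.

Some cases remain open. Our lower bounds use a drift whose derivative grows slightly faster than $\ln|x|$, so they do not cover $\alpha=0<\beta$. For $d=1$ we have not treated $q=p$, and we have not tried to optimize the exponent in Theorem~\ref{t4}. Our examples have degenerate noise, and we do not know the worst case for uniformly elliptic $\sigma$. Finally, we consider only point evaluations of $W$. It would be interesting to know whether the same bounds hold for methods that may evaluate arbitrary continuous linear functionals of $W$, a type of information discussed in \cite{Y17}.

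\begin{thebibliography}{99}

\bibitem{BS88} P.~H. Baxendale and D.~W. Stroock, Large deviations and stochastic flows of diffeomorphisms, \emph{Probab. Theory Related Fields} 80 (1988).

\bibitem{GJS17} M. Gerencs\'er, A. Jentzen and D. Salimova, On stochastic differential equations with arbitrarily slow convergence rates for strong approximation in two space dimensions, \emph{Proc. R. Soc. A} 473 (2017), arXiv:1702.03229.

\bibitem{HHJ15} M. Hairer, M. Hutzenthaler and A. Jentzen, Loss of regularity for Kolmogorov equations, \emph{Ann. Probab.} 43 (2015), arXiv:1209.6035.

\bibitem{HMS02} D.~J. Higham, X. Mao and A.~M. Stuart, Strong convergence of Euler-type methods for nonlinear stochastic differential equations, \emph{SIAM J. Numer. Anal.} 40 (2002).

\bibitem{HJ20} M. Hutzenthaler and A. Jentzen, On a perturbation theory and on strong convergence rates for stochastic ordinary and partial differential equations with non-globally monotone coefficients, \emph{Ann. Probab.} 48 (2020), arXiv:1401.0295.

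\bibitem{HJK12} M. Hutzenthaler, A. Jentzen and P.~E. Kloeden, Strong convergence of an explicit numerical method for SDEs with nonglobally Lipschitz continuous coefficients, \emph{Ann. Appl. Probab.} 22 (2012).

\bibitem{JKMY19} A. Jentzen, B. Kuckuck, T. M\"uller-Gronbach and L. Yaroslavtseva, On the strong regularity of degenerate additive noise driven stochastic differential equations with respect to their initial values, arXiv:1904.05963.

\bibitem{JKMY20} A. Jentzen, B. Kuckuck, T. M\"uller-Gronbach and L. Yaroslavtseva, Counterexamples to local Lipschitz and local H\"older continuity with respect to the initial values for additive noise driven SDEs with smooth drift coefficient functions with at most polynomially growing derivatives, arXiv:2001.03472.

\bibitem{JMY16} A. Jentzen, T. M\"uller-Gronbach and L. Yaroslavtseva, On stochastic differential equations with arbitrary slow convergence rates for strong approximation, \emph{Commun. Math. Sci.} 14 (2016), arXiv:1506.02828.

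\bibitem{MY18} T. M\"uller-Gronbach and L. Yaroslavtseva, A note on strong approximation of SDEs with smooth coefficients that have at most linearly growing derivatives, \emph{J. Math. Anal. Appl.} 467 (2018), arXiv:1707.08818.

\bibitem{MY23} T. M\"uller-Gronbach and L. Yaroslavtseva, Sharp lower error bounds for strong approximation of SDEs with discontinuous drift coefficient by coupling of noise, \emph{Ann. Appl. Probab.} 33 (2023), arXiv:2010.00915.

\bibitem{PSV77} G.~C. Papanicolaou, D.~W. Stroock and S.~R.~S. Varadhan, Martingale approach to some limit theorems, in \emph{Papers from the Duke Turbulence Conference}, Duke University, 1977.

\bibitem{Y17} L. Yaroslavtseva, On non-polynomial lower error bounds for adaptive strong approximation of SDEs, \emph{J. Complexity} 42 (2017), arXiv:1609.08073.

\bibitem{YM08} C. Yuan and X. Mao, A note on the rate of convergence of the Euler--Maruyama method for stochastic differential equations, \emph{Stoch. Anal. Appl.} 26 (2008).

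\end{thebibliography}

\end{document}
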